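\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\step}{\rightsquigarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
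\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}{\par\noindent\emph{Proof.} }{\hfill$\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\title{Terminal singularities that are not quasi-$F$-split}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05, 14E30, 13A35}
\keywords{quasi-F-split, terminal singularity, minimal log discrepancy}

\begin{document}

\begin{abstract}
We construct factorial terminal isolated hypersurface singularities that are not quasi-$F$-split, in dimension four for every $p\le 61$ and in every higher dimension for all $p$.
We also prove that no such fourfold singularity exists when $p$ is large.
More precisely, for each $d\ge4$ and large $p$, the largest minimal log discrepancy of a non-quasi-$F$-split isolated hypersurface singularity of dimension $d$ is $d-3$.
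\end{abstract}

\maketitle

\section{Introduction}

Splittings of Frobenius often replace vanishing theorems in positive characteristic, so it is important to know which singularities of the minimal model program admit them.
Klt surface singularities are $F$-pure if $p>5$ \cite{Hara}, but canonical threefold singularities can fail to be $F$-pure in every characteristic \cite{CTW}.

Yobuko's weaker notion of quasi-$F$-splitting \cite{Yob} behaves better in low dimension.
It holds for all klt surface singularities, and for $\Q$-factorial klt threefold singularities if $p>41$ \cite{KTT1,KTT2}.
Takamatsu and Yoshikawa \cite{TYa} showed that this stops in dimension four: for every $p$ there is a $\Q$-factorial canonical Gorenstein affine fourfold that is not quasi-$F$-split.
An example with $p=3$ goes back to \cite[Example~4.29]{KTY2}.
The examples of \cite{TYa} are isolated hypersurface singularities with minimal log discrepancy one, so they are not terminal.

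In this paper we ask how much milder such a singularity can be.
We write $\mld_x(X)$ for the infimum of the log discrepancies of the divisors over $X$ with centre $x$.

\begin{theoremA}[Theorem~\ref{thm:exist}]\label{A}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $d\ge4$.
There is a factorial affine hypersurface $X\subset\A^{d+1}_k$, whose only singular point is a double point $x$, such that $X$ is not quasi-$F$-split and
\[
\mld_x(X)\ge
\begin{cases}
d-2&\text{if }p\le61,\\
d-3&\text{if }p>61.
\end{cases}
\]
In particular, $X$ is always canonical, and it is terminal if $p\le61$ or $d\ge5$.
\end{theoremA}

One would like a terminal fourfold of this kind in every characteristic.
Our second theorem shows that this is impossible, and that the bound $d-3$ is optimal for large $p$.

\begin{theoremA}[Theorem~\ref{thm:opt}]\label{B}
For every $d\ge3$ there is an integer $p_0(d)$ with the following property.
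Let $x\in X$ be an isolated hypersurface singularity of dimension $d$ over an algebraically closed field of characteristic $p>p_0(d)$.
If $\mld_x(X)\ge d-2$, then $\mathcal O_{X,x}$ is quasi-$F$-split.

In particular, terminal isolated hypersurface singularities of dimension four are quasi-$F$-split if $p>p_0(4)$.
\end{theoremA}

\noindent
As in \cite{CTW,TYa}, the examples are obtained by adding high powers of new variables to a suitable polynomial.
The new point is to replace the quartic by a weighted K3 equation of degree $66$, which leaves room for an exponent between $p$ and the degree.

\begin{example}
In characteristic $59$, the fourfold
\[
x^2+y^3+z^{11}+zw^{12}+t^{60}=0
\]
is factorial and terminal, and it is not quasi-$F$-split.
\end{example}

For Theorem~\ref{B}, we first show that an isolated singularity which is not quasi-$F$-split has a finite certificate of this fact.
This extends a result of \cite{TYb} on Calabi--Yau hypersurfaces, and it implies that quasi-$F$-splitting deforms for isolated hypersurface singularities (Corollary~\ref{cor:deform}).
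We then take a limit of counterexamples in characteristic zero, following \cite{dFM,BHMM}, and use differential equations satisfied by the limit to exclude the certificate.
The use of Bernstein--Sato equations modulo $p$ comes from \cite{MTW}, and the use of the Jacobian ideal is modelled on \cite{BS}.

\begin{remark}
Our proof gives no explicit value of $p_0(d)$.
Theorem~\ref{A} shows that $p_0(4)\ge61$, and we do not know whether $61$ suffices.
We also do not decide whether, in large characteristic, a terminal fourfold can fail to be quasi-$F$-split at a non-isolated or non-hypersurface singularity.
\end{remark}

\section{Criterion}

\begin{notation}\label{not}
Let $k$ be an algebraically closed field of characteristic $p$.
Let $A=k[[x_1,\dots,x_N]]$, with maximal ideal $\m$, and let $0\ne f\in\m$.
A \emph{derivation} means an $A$-linear combination of the $\partial_j=\partial/\partial x_j$.
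We set $T=(f,\partial_1f,\dots,\partial_Nf)$.

Lift the coefficients of $f$ by Teichm\"uller representatives to get $\tilde f\in W(k)[[x_1,\dots,x_N]]$, and let $\phi$ be the Frobenius lift with $\phi(x_j)=x_j^p$.
Let $\Delta=\Delta(f)\in A$ be the reduction of $(\tilde f^p-\phi(\tilde f))/p$. Then
\begin{equation}\label{eq:dDelta}
\partial_j\Delta=f^{p-1}\partial_jf-x_j^{p-1}(\partial_jf)^p.
\end{equation}
Let $u\colon A\to A$ be the $p^{-1}$-linear map that sends $(x_1\cdots x_N)^{p-1}$ to $1$ and kills the other monomials outside $\m^{[p]}$.

Let $E=H^N_\m(A)$, with Frobenius action $F$ and socle generator $\epsilon=[1/x_1\cdots x_N]$.
Derivations act on $E$ and kill $F(E)$, and $\Ann(F\xi)=\Ann(\xi)^{[p]}$.
Let $\langle g,\xi\rangle$ be the coefficient of $\epsilon$ in $g\xi$.
This pairing identifies $A$ with the $k$-dual of $E$, and $\langle g,F\xi\rangle=\langle u(g),\xi\rangle^p$.
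\end{notation}

We use the Fedder-type criterion of \cite[Theorems~A and~4.11]{KTY1}, in the form recalled in \cite[Section~2]{TYb}.
Define ideals
\[
I_1=f^{p-1}A,\qquad I_{n+1}=f^{p-2}\,u\bigl(\Delta\cdot(I_n\cap\Ker u)\bigr)+f^{p-1}A.
\]
Then $A/f$ is quasi-$F$-split if and only if $I_n\not\subset\m^{[p]}$ for some $n$.
The local ring of a hypersurface at a closed point is quasi-$F$-split if and only if its completion is.

For $\xi,\xi'\in E$, both killed by $f$, we write $\xi\step\xi'$ if
\[
\xi'=f^{p-2}(\Delta F\xi+F\eta)\quad\text{for some }\eta\in E.
\]
This relation is additive, and $\xi\step\xi'$ implies $g\xi\step g^p\xi'$ for $g\in A$.
A \emph{chain} is a sequence of elements killed by $f$ in which each term is related in this way to the next.

\begin{lemma}\label{lem:psi}
Suppose that $T\xi=0$, and let $\zeta=\Delta F\xi+F\eta$ with $\eta\in E$.
Set $\psi_{-1}=0$ and
\[
\psi_s=\frac{f^s}{s!}F\xi,\qquad \psi_{p+s}=-\frac{f^s}{s!}\zeta\qquad(0\le s\le p-1).
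\]
Then, for $0\le s\le 2p-1$ and every derivation $D$,
\begin{equation}\label{eq:psi}
D\psi_s=D(f)\psi_{s-1},\qquad f\psi_{s-1}=s\psi_s.
\end{equation}
In particular, if $\xi\step\xi'$, then $T\xi'=0$.
\end{lemma}

\begin{proof}
Both $f^p$ and $(\partial_jf)^p$ kill $F\xi$.
Hence $D\zeta=f^{p-1}D(f)F\xi$ by \eqref{eq:dDelta}, and $fD\zeta=0$.
Together with $(p-1)!=-1$, this gives \eqref{eq:psi}.
If $\xi'=f^{p-2}\zeta$ is killed by $f$, then $\psi_{2p-2}=-\xi'$ and $\psi_{2p-1}=0$, so $D(f)\xi'=0$.
\end{proof}

\begin{proposition}\label{prop:crit}
Consider the following conditions.
\begin{enumerate}
\item $A/f$ is not quasi-$F$-split.
\item There are $n\ge1$ and $\Delta_1,\dots,\Delta_{n-1}\in\Delta+A^p$ such that the elements
\[
f^{(1)}=f^{p-2},\qquad f^{(i+1)}=f^{p-2}\Delta_i\,(f^{(i)})^p
\]
satisfy $f\cdot f^{(i)}\in\m^{[p^i]}$ for $i<n$, and $f^{(n)}\in\m^{[p^n]}$.
\end{enumerate}
Then $(2)$ implies $(1)$. The converse holds if $A/T$ has finite length.
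\end{proposition}

\begin{proof}
Set $\xi_1=f^{p-2}F\epsilon$.

\begin{claim}\label{cl:chain}
Condition $(1)$ holds if and only if there are arbitrarily long chains starting at $\xi_1$.
\end{claim}

\begin{claimproof}
We have $I_n=f^{p-2}J_n$, where $J_1=fA$ and
\[
J_{n+1}=u(\Delta f^{p-2}J_n')+fA,\qquad J_n'=\{g\in J_n\mid u(f^{p-2}g)=0\}.
\]
Let $W_n=(0:_EJ_n)$.
Then $I_n\subset\m^{[p]}$ if and only if $\xi_1\in W_n$.
The space $J_n'$ is the orthogonal of $W_n+f^{p-2}F(E)$, and every subspace of $E$ equals its double orthogonal.
Thus $\xi\in W_{n+1}$ if and only if $f\xi=0$ and $f^{p-2}\Delta F\xi\in W_n+f^{p-2}F(E)$.
By induction, $W_n$ is the set of first terms of chains with $n$ terms.
\end{claimproof}

Assume (2), and set $\xi_i=f^{(i)}F^i\epsilon$.
Then $\xi_1\step\cdots\step\xi_n=0\step0\step\cdots$, so (1) holds.

Conversely, assume (1) and that $A/T$ has finite length.
We first find a chain from $\xi_1$ to $0$.
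Since $0\step\xi_1$, Lemma~\ref{lem:psi} shows that every chain starting at $\xi_1$ lies in the finite-dimensional space $(0:_ET)$.
So there is a chain $\xi_1\step\cdots\step\xi_n$ with $\xi_n=\sum_{j<n}\alpha_j\xi_j$ and $\alpha_j\in k$.
Set $\xi_j=0$ for $j\le0$. The elements
\[
\xi_i-\sum_{1\le j<n}\alpha_j^{p^{i-n}}\xi_{i+j-n}\qquad(1\le i\le n)
\]
form a chain from $\xi_1$ to $0$.

Now let $\xi_1\step\cdots\step\xi_n=0$ be a shortest such chain, and write $\xi_{i+1}=f^{p-2}(\Delta F\xi_i+F\eta_i)$.
Suppose that $g\xi_i=0$ and $g\eta_i\ne0$ for some $g\in A$.
Replacing $g$ by a multiple, we may assume that $g\eta_i=\epsilon$.
Then
\[
\xi_1=g^p\xi_{i+1}\step g^{p^2}\xi_{i+2}\step\cdots\step0
\]
is a shorter chain, a contradiction.
Hence $\Ann(\xi_i)\subset\Ann(\eta_i)$, and Matlis duality gives $\eta_i=g_i\xi_i$ for some $g_i\in A$.
Thus (2) holds with $\Delta_i=\Delta+g_i^p$.
\end{proof}

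\begin{remark}
Condition (2) is a variant of the finiteness of the non-splitting index of \cite{TYb}.
There it is shown that a finite index prevents quasi-$F$-splitting, and the converse is proved for Calabi--Yau hypersurfaces.
\end{remark}

\begin{corollary}\label{cor:deform}
Suppose that $A/f$ has an isolated singularity and that $x_N\nmid f$.
If $A/(f,x_N)$ is quasi-$F$-split, then so is $A/f$.
\end{corollary}

\begin{proof}
Condition (2) is preserved by setting $x_N=0$.
\end{proof}

Without the assumption that the singularity is isolated, this statement is false \cite[Section~4]{KTY2}.

\section{Construction}

\begin{proposition}\label{prop:h}
For every $p$ there is a weighted homogeneous polynomial $h\in k[x,y,z,w]$, defining an isolated double point, with the following properties.
\begin{enumerate}
\item It satisfies condition $(2)$ of Proposition~\ref{prop:crit} for some $n$, with all $\Delta_i=\Delta(h)$.
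\item If $p\in\{2,3,5,7,13\}$, then the sum of the weights exceeds the degree.
\item Otherwise $n=1$, the weights are $(33,22,6,5)$, and the degree is $66$.
\end{enumerate}
\end{proposition}

\begin{proof}
First, let $p\in\{2,3,5,7,13\}$. We use the following table.
Its last column gives, for $i=1,\dots,n$, the largest number of monomials of $h$, with repetition, whose product lies outside $\m^{[p^i]}$.
\[
\begin{array}{c|l|c|l}
p&h&n&\\ \hline
2&x^2+y^3+z^7+w^{41}&5&0,\ 2,\ 6,\ 14,\ 29\\
3&x^2+y^3+z^7+w^{41}&3&1,\ 7,\ 24\\
5&x^2+y^6+z^6+w^5&1&2\\
7&x^2+y^4+z^8+w^7&1&4\\
13&x^2+y^3+yz^7+w^{13}&1&10
\end{array}
\]
The element $h^{(i)}$ is a linear combination of products of $p^i-2$ monomials of $h$.
The $i$-th entry is less than $p^i-1$, and the last entry is less than $p^n-2$. This proves (1).
The singularities are isolated by the Jacobian criterion.
When $h$ is given degree one, the sums of the weights are $\frac{41}{42}+\frac1{41}$, $\frac56+\frac15$, $\frac78+\frac17$ and $\frac{13}{14}+\frac1{13}$, which proves (2).

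Next, let $p=11$ or $p\ge17$, and set $e=(p-1)/2$.
Let $H(a,b)$ be the coefficient of $X^{p-1}$ in $(X^3+aX+b)^e$.
For parameters $a_1,b_1,a_2,b_2$, set $\gamma_i=a_i^3+\frac{27}4b_i^2$ and
\[
g=y^3-3a_1a_2\,yz^4w^4-\gamma_1z^{11}+\tfrac{27}2b_1b_2\,z^6w^6-\gamma_2\,zw^{12},\qquad h=x^2-g.
\]
This is a weighted homogeneous form of the equation of Inose's K3 surface (see \cite[Section~2]{KK}).
In terms of $Y=y/z^2w^2$ and $v=z^5/w^6$, we have
\begin{equation}\label{eq:g}
g=(zw)^6\bigl(Y^3-3a_1a_2Y+\beta(v)\bigr),\qquad \beta(v)=-\gamma_1v+\tfrac{27}2b_1b_2-\gamma_2v^{-1}.
\end{equation}

\begin{claim}\label{cl:hasse}
The coefficient of $(yzw)^{p-1}$ in $g^e$ is $H(a_1,b_1)H(a_2,b_2)$.
\end{claim}

\begin{claimproof}
By \eqref{eq:g}, this coefficient is the constant term in $v$ of $H(-3a_1a_2,\beta(v))$.
Set $G_i=X_i^3+a_iX_i+b_i$, and consider the plane cubic $G_2-vG_1$.
By the formula of \cite[Section~1]{ARVT}, it has the same invariants $c_4,c_6$ as the Weierstrass cubic with coefficients
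\[
(a,b)=\bigl(-3a_1a_2v^2,\ v^3\beta(v)\bigr).
\]
The Hasse invariant of a ternary cubic is an $\mathrm{SL}_3$-invariant, so it depends only on $c_4$ and $c_6$.
Hence $v^eH(-3a_1a_2,\beta(v))$ is the coefficient of $(X_1X_2)^{p-1}$ in
\[
(G_2-vG_1)^{p-1}=\sum_{j=0}^{p-1}v^jG_1^jG_2^{p-1-j}.
\]
Now compare the coefficients of $v^e$.
\end{claimproof}

For these $p$ there are at least two supersingular $j$-invariants \cite[Theorem~V.4.1]{Sil}.
So we can choose the parameters in $k$ such that
\[
H(a_1,b_1)=H(a_2,b_2)=0,\qquad\gamma_1\gamma_2\ne0,\qquad a_1^3b_2^2\ne a_2^3b_1^2.
\]

We show that $h^{p-2}\in\m^{[p]}$.
As $x^{2j}\in\m^{[p]}$ for $j>e$, it is enough to show that $g^{e-1}\in\m^{[p]}$.
For a form $M\in k[y,z,w]$ of degree $66$, let $\ell(M)$ be the coefficient of $(yzw)^{p-1}$ in $Mg^{e-1}$.
For degree reasons, we must show that $\ell$ vanishes on the six monomials
\[
y^3,\quad y^2z^2w^2,\quad yz^4w^4,\quad z^{11},\quad z^6w^6,\quad zw^{12}.
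\]
The product in Claim~\ref{cl:hasse} vanishes to order at least two at the chosen parameters.
So $\ell$ kills $g$ and its four derivatives with respect to the parameters.
The Jacobian determinant of $(a_1a_2,b_1b_2,\gamma_1,\gamma_2)$ is $\pm\frac{81}2(a_1^3b_2^2-a_2^3b_1^2)\ne0$.
Thus these derivatives span the same space as the last four monomials, and $\ell(g)=0$ then gives $\ell(y^3)=0$.
Finally, $y^{p-1}$ does not occur in $\partial_y(g^e)$, so $\ell(z^2w^2\partial_yg)=0$.
This gives $\ell(y^2z^2w^2)=0$.

It remains to show that the singularity is isolated.
Since $\gamma_1\gamma_2\ne0$, the origin is the only singular point of $g=0$ with $zw=0$.
By \eqref{eq:g}, a singular point with $zw\ne0$ satisfies
\[
Y^2=a_1a_2,\qquad(\gamma_1v)^2=\gamma_1\gamma_2,\qquad \gamma_1v=\tfrac{27}4b_1b_2-a_1a_2Y.
\]
Eliminating $v$ gives $-2a_1a_2b_1b_2Y=a_1^3b_2^2+a_2^3b_1^2$.
Squaring gives $a_1^3b_2^2=a_2^3b_1^2$, which we have excluded.
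\end{proof}

\begin{proposition}\label{prop:mld}
Let $h\in k[x_1,\dots,x_4]$ be weighted homogeneous, with positive integer weights $q_1,\dots,q_4$ and degree $q\le\sum q_j$, and suppose that it defines an isolated singularity.
Let $d\ge4$, and let $1<m_1<\dots<m_{d-3}$ be integers prime to $p$. Set
\[
X=\Bigl\{h+\sum_{l=1}^{d-3}t_l^{m_l}=0\Bigr\}\subset\A^{d+1}_k.
\]
Then $X$ is factorial, the origin is its only singular point, and $\mld_0(X)\ge d-3$.
Moreover, $\mld_0(X)\ge d-2$ in each of the following cases:
\begin{enumerate}
\item $q<\sum q_j$;
\item $m_1<q$, and any three of the $q_j$ have greatest common divisor one.
\end{enumerate}
\end{proposition}

\begin{proof}
The singular locus is the origin by the Jacobian criterion.
The local ring there is a complete intersection that is regular in codimension three, so it is factorial \cite[Expos\'e~XI, Corollaire~3.14]{SGA2}.
Since the coordinate ring is positively graded, it is factorial too \cite[Corollary~10.3]{Fos}.

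Let $G$ be a prime divisor over $X$ with centre the origin, and let $v=\ord_G$.
Its log discrepancy is $a=\ord_G(\omega)+1$, where $\omega$ generates $\omega_X$.
For nonzero rational functions $g_1,\dots,g_d$, the form $\bigwedge d\log g_j$ has at most a simple pole along $G$. Thus
\begin{equation}\label{eq:logform}
\ord_G(dg_1\wedge\dots\wedge dg_d)+1\ge\sum v(g_j).
\end{equation}
Set $\mu=\min_jv(x_j)/q_j>0$.
The weighted homogeneous polynomials $h,\partial_1h,\dots,\partial_4h$ have no common zero outside the origin.
Hence either $v(\partial_ih)=\mu(q-q_i)$ for some $i$, or $v(h)=\mu q$.

In the first case, write $\omega$ as the Poincar\'e residue with denominator $\partial_ih$.
In the second case, $m_lv(t_l)\le\mu q$ for some $l$, and we write $\omega$ with denominator $m_lt_l^{m_l-1}$.
In both cases, \eqref{eq:logform} gives an index $i$ such that
\[
a\ge\sum_lv(t_l)+\mu\Bigl(\sum_jq_j-q\Bigr)+\sum_{j\ne i}\bigl(v(x_j)-\mu q_j\bigr)\ge d-3.
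\]
Suppose that $a=d-3$.
Then $q=\sum q_j$, all $v(t_l)$ equal $1$, and $v(x_j)=\mu q_j$ for $j\ne i$.
This excludes (1).
In case (2), $\mu$ is then a positive integer, and
\[
m_1=v\Bigl(\sum t_l^{m_l}\Bigr)=v(h)\ge\mu q\ge q,
\]
a contradiction. Since $a$ is an integer, the result follows.
\end{proof}

\begin{theorem}[Theorem~\ref{A}]\label{thm:exist}
Let $h$ and $n$ be as in Proposition~\ref{prop:h}, let $d\ge4$, and set
\[
f=h+\sum_{l=1}^{d-3}t_l^{\,lp^n+1}.
\]
Then $X=\{f=0\}$ has the properties stated in Theorem~\ref{A}.
\end{theorem}

\begin{proof}
Modulo $(t_1^{p^n},\dots,t_{d-3}^{p^n})$ we have $f\equiv h$ and $\Delta(f)\equiv\Delta(h)$.
So $f$ satisfies condition (2) of Proposition~\ref{prop:crit}, and $X$ is not quasi-$F$-split.
The remaining assertions follow from Proposition~\ref{prop:mld}.
Its case (1) applies when $p\in\{2,3,5,7,13\}$.
Its case (2) applies to the other primes $p\le61$, because then $m_1=p+1<66$.
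\end{proof}

The example in the introduction is the case $a_1=b_2=0$, after rescaling the variables.

\section{Optimality}

We now prove Theorem~\ref{B}. Fix $d\ge3$, and set $N=d+1$.
Suppose that the theorem is false.
Then there are non-quasi-$F$-split isolated hypersurface singularities with $\mld\ge d-2$, over algebraically closed fields $k_\lambda$ $(\lambda\in\Z_{>0})$ of characteristics $p_\lambda\to\infty$.
Let $f_\lambda\in k_\lambda[[x_1,\dots,x_N]]$ be the equations of their completions.

\begin{notation}
Fix a non-principal ultrafilter, and use it to define ``almost all $\lambda$''.
The ultraproduct $K$ of the $k_\lambda$ is algebraically closed of characteristic zero.
Set $R=K[[x_1,\dots,x_N]]$.
Every sequence $g_\lambda\in k_\lambda[[x_1,\dots,x_N]]$ has a coefficientwise limit $g\in R$, and we call the $g_\lambda$ \emph{lifts} of $g$.
Every element of $R$ has lifts.
For each $M$, an identity among finitely many elements of $R$ and their derivatives holds for their lifts modulo $\m^M$, for almost all $\lambda$.
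Let $f\in R$ be the limit of the $f_\lambda$.
\end{notation}

We use the Jacobian criterion for $R$ \cite[\S30]{Mat}: if $y_1,\dots,y_r\in R$ are regular parameters of $R_\p$, then some $r\times r$ minor of $(\partial_jy_l)$ lies outside $\p$.

\begin{lemma}\label{lem:lc}
We have $f\ne0$, the pair $(\Spec R,f)$ is log canonical, and its log canonical centres have codimension at most three in $\Spec R$.
\end{lemma}

\begin{proof}
Let $\mathcal J_m(g)$ be the scheme of $m$-jets of $g=0$ based at the origin.
For a normal hypersurface singularity of dimension $d$ in any characteristic, the minimal log discrepancy is $\inf_m\{(m+1)d-\dim\mathcal J_m\}$ \cite[Section~3]{IR}.
So $\dim\mathcal J_m(f_\lambda)\le md+2$.
For fixed $m$, this is a constructible condition on finitely many coefficients.
Hence $\dim\mathcal J_m(f)\le md+2$ for all $m$. In particular, $f\ne0$.

Let $G$ be a prime divisor over $\Spec R$ whose centre $\p$ contains $f$ and has height $r$.
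Let $a$ be its log discrepancy for the pair.
It suffices to show that $a\ge r-3$, since a pair whose log discrepancies are bounded below is log canonical.

Let $L$ be an algebraic closure of the residue field of $\p$, and consider the Taylor expansion
\[
\tau\colon R_\p\to L[[x_1',\dots,x_N']],\qquad g\mapsto g(x+x').
\]
The schemes $\mathcal J_m(\tau f)$ and $\mathcal J_m(f)$ are the geometric fibres, at $\p$ and at $\m$, of one family of weighted cones over $\Spec R/f$.
By semicontinuity, $\dim\mathcal J_m(\tau f)\le md+2$.

By the Jacobian criterion, $\tau$ is flat with regular closed fibre of dimension $N-r$.
Pull back along $\tau$ a regular model containing $G$, and blow up a generic point of the fibre of $G$ over the origin.
This point is regular of codimension $N-r+1$.
We obtain a divisor $G'$ over the origin with log discrepancy $a+N-r$ for the pair defined by $\tau f$.
Set $m+1=\ord_{G'}(\tau f)$.
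The cylinder of arcs associated with $G'$ has codimension $(a+N-r)+(m+1)$ \cite{ELM}, and $\tau f$ has order at least $m+1$ along it. Thus
\[
md+2\ge\dim\mathcal J_m(\tau f)\ge(m+1)d-(a+N-r),
\]
that is, $a\ge r-3$.
\end{proof}

\begin{lemma}\label{lem:types}
Let $\p$ be the generic point of a log canonical centre of $(\Spec R,f)$.
Then there is $c\in\m\setminus\p$ for which one of the following holds.
\begin{enumerate}
\item[(I)] There are $P\in R\langle\partial_1,\dots,\partial_N\rangle[s]$ and a monic $b\in\Q[s]$, whose roots are rational and whose only integral root is $-1$, such that
\[
P(s)f^{s+1}=c\,b(s)f^s.
\]
\item[(II)] There are $y_1,y_2,y_3\in R$, weights $(q_1,q_2,q_3)=(1,1,1)$, $(2,1,1)$ or $(3,2,1)$, and derivations $D_j$ with $D_jy_j=c$ and $D_jy_l=0$ for $l\ne j$, such that
\begin{gather}
\sum_jq_jy_jD_jf-qcf\in\fa_{q+1},\label{eq:euler}\\
c^2y^\beta\in\sum_j\fa_{|\beta|-q+q_j}\,D_jf\qquad\text{if }q<|\beta|\le q+3.\label{eq:jac}
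\end{gather}
Here $q=\sum q_j$, $|\beta|=\sum q_j\beta_j$, and $\fa_l$ is the ideal generated by the $y^\beta$ with $|\beta|\ge l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\le3$ be the height of $\p$. Note that $\p\ne\m$, as $N\ge4$.
Choose regular parameters $y_1,\dots,y_r\in R$ of $R_\p$ and a Jacobian minor $J\notin\p$.
Cramer's rule gives commuting derivations $\partial/\partial y_j$ of $R_\p$.
Taylor expansion in the $y_j$ gives a faithfully flat map $R_\p\to L[[y_1,\dots,y_r]]$ compatible with them, where $L$ is as above.
The image of $f$ defines a log canonical pair that has the origin as a log canonical centre.
By the classification of semi-log canonical hypersurfaces \cite{KSB,LR}, either it defines a simple elliptic singularity, or, up to a unit and a change of coordinates, it is one of
\begin{equation}\label{eq:cusp}
y_1,\qquad y_1y_2,\qquad y_1y_2y_3+y_1^{e_1}+y_2^{e_2}+y_3^{e_3}\quad\Bigl(\sum\frac1{e_j}<1\Bigr).
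\end{equation}
Here $e_j=\infty$ is allowed and means that the term is omitted.
The last polynomial defines a cusp or a degenerate cusp.

\begin{claim}\label{cl:b}
For each polynomial $g$ in \eqref{eq:cusp}, the only integral root of the Bernstein--Sato polynomial at the origin is $-1$.
\end{claim}

\begin{claimproof}
Only the last case needs proof, and we may work with analytic germs over $\C$.
The claim is equivalent to the vanishing of $\mathcal Q=\mathcal O[1/g]/\mathcal Dg^{-1}$ (see \cite[Section~1]{Tor}).
Away from the origin, $g=0$ has normal crossings, so $\mathcal Q$ is a direct sum of copies of the simple $\mathcal D$-module supported at the origin.
It therefore suffices to show that the top de Rham cohomology of $\mathcal Q$ vanishes.

By Grothendieck's comparison theorem, the top de Rham cohomology of $\mathcal O[1/g]$ is $H^3(U,\C)$, where $U$ is the complement of $g=0$ in a small ball.
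By Alexander duality, its dimension is the first Betti number of the link.
This number is one: a cusp is resolved by a cycle of rational curves, and the link of a degenerate cusp is a cycle of lens spaces glued along circles.

Choose $\rho_j>1/e_j$ with $\sum\rho_j=1$.
On the torus $|y_j|=t^{\rho_j}$, the term $y_1y_2y_3$ dominates as $t\to0$.
So the integral of $dy_1\,dy_2\,dy_3/g$ over this torus tends to $(2\pi\sqrt{-1})^3$.
Hence this form spans $H^3(U,\C)$.
Since top de Rham cohomology is right exact, that of $\mathcal Q$ vanishes.
\end{claimproof}

The roots of a Bernstein--Sato polynomial are rational, and its functional equation survives changes of coordinates and multiplication by units.
Thus, in the cases \eqref{eq:cusp}, we get an equation $P(s)f^{s+1}=b(s)f^s$ over $L[[y_1,\dots,y_r]]$.
This is a finite linear system over $R_\p$ in the coefficients of $P$, so it has a solution over $R_\p$ by faithful flatness.
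Clearing denominators gives (I).

In the simple elliptic case, completing the square and the cube requires no field extension.
So we can choose the $y_j$ and one of the listed weights such that $f\in\fa_qR_\p$ and its initial form of degree $q$ has an isolated singularity.
Euler's identity gives $\sum q_jy_j\,\partial f/\partial y_j-qf\in\fa_{q+1}R_\p$.
The Jacobian ring of the initial form has socle degree $3q-2\sum q_j=q$.
Therefore, by Krull's intersection theorem,
\[
\fa_lR_\p=\sum_j\fa_{l-q+q_j}R_\p\cdot\partial f/\partial y_j\qquad(l>q).
\]
Set $c=c'J$ and $D_j=c\,\partial/\partial y_j$, where $J$ is a minor for the new $y_j$ and $c'\in\m\setminus\p$ clears the finitely many denominators needed.
Then (II) holds.
\end{proof}

We fix lifts of these data for each log canonical centre.
In case (II) we lift $c'$ and the $y_j$, and we define $c$ and $D_j$ by the same determinantal formulas.
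The relations $D_jy_j=c$ and $D_jy_l=0$ then hold exactly for the lifts.

\begin{lemma}\label{lem:start}
There are an integer $a\ge1$ and a log canonical centre whose element $c$ has the following property.
For every $\delta\in(0,\frac12)$ and almost all $\lambda$,
\begin{equation}\label{eq:start}
f_\lambda^{\lceil(1-\delta)p_\lambda\rceil}\,c_\lambda^{\lceil p_\lambda/a\rceil}\notin\m^{[p_\lambda]}.
\end{equation}
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_r$ be the elements attached to the finitely many log canonical centres.
By prime avoidance, some $c_0=\sum g_lc_l$ vanishes identically on none of the centres.
A log resolution then shows that $\lct(f^ec_0)\ge1/e$ for some integer $e\ge1$.
Lift $c_0$ by lifting the $g_l$.

Along the ultrafilter, the $F$-pure thresholds of a sequence of lifts tend to the log canonical threshold of the limit.
This is proved in \cite[Section~4]{BHMM}; one passes to power series by truncation, since adding $\m^M$ changes either threshold by at most $N/M$.
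Let $t_\lambda$ be the largest integer with $(f_\lambda^ec_{0,\lambda})^{t_\lambda}\notin\m^{[p_\lambda]}$.
Since $t_\lambda+1\ge p_\lambda\fpt(f_\lambda^ec_{0,\lambda})$, we get $et_\lambda\ge(1-\delta)p_\lambda$ for almost all $\lambda$.
Expanding $c_{0,\lambda}^{t_\lambda}$, we see that some $c_l$ satisfies \eqref{eq:start} with $a=2er$, for almost all $\lambda$.
One index $l$ occurs for arbitrarily small $\delta$, and it then works for all $\delta$.
\end{proof}

\begin{notation}\label{not:norm}
Fix $c$ and $a$ as in Lemma~\ref{lem:start}, and set $\Lambda=a(N+3)$ and $C=\Lambda+N$.
The other constants below depend only on these and on the data of Lemma~\ref{lem:types}.
After choosing them, we take $M$ large and $\delta$ small.
Finally, we choose $\lambda$ such that $p=p_\lambda$ is large, \eqref{eq:start} holds, and the identities of Lemma~\ref{lem:types} hold modulo $\m^M$.
From now on we drop $\lambda$ and work in characteristic $p$, with Notation~\ref{not}.

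For $\psi\in E$, define
\[
\|\psi\|=\max\{\Lambda t+r\mid t,r\ge0,\ c^t\m^r\psi\ne0\},\qquad\|0\|=-\infty.
\]
For an ideal $\fa$, set $\|\fa\psi\|=\max_{g\in\fa}\|g\psi\|$.
\end{notation}

\begin{lemma}\label{lem:norm}
The following hold.
\begin{enumerate}
\item $\|\psi+\psi'\|\le\max\{\|\psi\|,\|\psi'\|\}$, and $\|g\psi\|\le\|\psi\|-r$ for $g\in\m^r$ and $r\ge0$.
\item $\|D\psi\|\le\|\psi\|+\Lambda$ for every derivation $D$.
\item $p\|\psi\|\le\|F\psi\|\le p\|\psi\|+Cp$.
\item If $\m^{[p^i]}\psi=0$ and $\|\psi\|\ge Np^i+2\Lambda$, then $\|c^e\psi\|\ge\|\psi\|-e\Lambda$ for $e=1,2$.
\item $\|F\epsilon\|\le Cp$, and $\|f^{s_0}F\epsilon\|\ge(N+3)p$ for $s_0=\lceil(1-\delta)p\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is clear, and (2) follows from $gD\psi=D(g\psi)-D(g)\psi$.
For (3), use $\Ann(F\psi)=\Ann(\psi)^{[p]}$ and $\m^r\subset(\m^{r'})^{[p]}$, where $r'=\max\{0,\lceil r/p\rceil-N\}$.
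In (4), a pair $(t,r)$ attaining the maximum has $r\le Np^i$, so $t\ge2$.
Assertion (5) follows from (3) and \eqref{eq:start}.
\end{proof}

The next two propositions use the same device.
We maximize a suitable function of the sequence $f^sF\xi$.
At a maximum, the error terms in $\m^M$ are too small to matter.

\begin{proposition}\label{prop:I}
In case {\rm(I)}, we have $f^{p-1}\notin\m^{[p]}$.
\end{proposition}

\begin{proof}
Let $\rho\ge1$ bound the order of $P$, and let $e$ be a common denominator of the roots of $b$.
Since $p$ is large, $b(s)\ne0$ in $k$ for all integers $s$ with $2\le p-s\le p/2e$.
Fix $B>\max\{(\rho+1)\Lambda,\,2eC\}$, and set
\[
\psi_s=f^sF\epsilon,\qquad\Phi(s)=\|\psi_s\|-B(p-s)\qquad(0\le s\le p-1).
\]
As $\delta$ is small, $\Phi(s_0)\ge(N+2)p$.
Let $s$ maximize $\Phi$.
Then $\|\psi_s\|\ge(N+2)p$ and $B(p-s)\le Cp$.
In particular, $p-s\le p/2e$ and $s\ge\rho$.

Suppose that $s\le p-2$.
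Derivations kill $F\epsilon$, so the functional equation gives
\[
c\,b(s)\psi_s=P(s)\psi_{s+1}+\theta\psi_{s+1-\rho}\qquad\text{with }\theta\in\m^M.
\]
By Lemma~\ref{lem:norm},
\[
\|\psi_s\|-\Lambda\le\max\{\|\psi_{s+1}\|+\rho\Lambda,\ \|\psi_{s+1-\rho}\|-M\}.
\]
Since $M$ is large, either $\Phi(s+1)>\Phi(s)$ or $\Phi(s+1-\rho)>\Phi(s)$, a contradiction.
Thus $s=p-1$, and $\psi_{p-1}\ne0$.
\end{proof}

\begin{proposition}\label{prop:II}
In case {\rm(II)}, condition $(2)$ of Proposition~\ref{prop:crit} does not hold.
\end{proposition}

\begin{proof}
Set
\[
\Gamma=2(7\Lambda q+14\Lambda+C),\qquad\pi(\nu)=7\Lambda\nu+\Gamma\max\{\nu-q,0\}.
\]
Let $\sigma\in\{1,2\}$, and let $\psi_{-1}=0,\psi_0,\dots,\psi_{\sigma p-2}$ be elements of $E$ that satisfy \eqref{eq:psi} and are killed by $\m^{[p^i]}$.
For integers $0\le s\le\sigma p-2$ and $l\ge0$ such that
\[
\nu(s,l):=\sigma pq-q(s+1)-l\ge0,
\]
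define
\[
\Phi(s,l)=\|\fa_l\psi_s\|-\pi(\nu(s,l))-4\Lambda(\sigma p-2-s).
\]
Let $\Phi_0$ be the maximum of $\Phi$.

\begin{claim}\label{cl:climb}
Suppose that $\Phi_0\ge Np^i+2\Lambda$ and that $\|\psi_s\|\le\Phi_0+\Gamma p/2$ for all $s$.
Then $\xi=\psi_{\sigma p-2}$ satisfies
\[
\|\fa_q\xi\|=\Phi_0,\qquad\|\xi\|\le\|\fa_q\xi\|+7\Lambda q.
\]
\end{claim}

\begin{claimproof}
Let $(s,l)$ attain the maximum, and set $\nu=\nu(s,l)$.
Then $\pi(\nu)\le\Gamma p/2$, so $\nu\le q+p/2<p$.
Choose $\alpha$ with $|\alpha|\ge l$ and $\|y^\alpha\psi_s\|=\|\fa_l\psi_s\|$.
This number is at least $\Phi_0$, so Lemma~\ref{lem:norm}(4) applies to $y^\alpha\psi_s$.

First, suppose that $\nu>0$.
Then $|\alpha|=l$, as otherwise $\Phi(s,l+1)>\Phi_0$.
By \eqref{eq:psi} and \eqref{eq:euler},
\[
\sum_jq_jD_j(y_jy^\alpha\psi_s)=(l+q+qs)\,c\,y^\alpha\psi_s+(g+\theta)\,y^\alpha\psi_{s-1}
\]
with $g\in\fa_{q+1}$ and $\theta\in\m^M$.
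Since $l+q+qs=-\nu\ne0$ in $k$, we obtain
\[
\|\fa_l\psi_s\|-\Lambda\le\max\bigl\{\|\fa_{l+1}\psi_s\|+\Lambda,\ \|\fa_{l+q+1}\psi_{s-1}\|,\ \|\fa_l\psi_{s-1}\|-M\bigr\}.
\]
The last two terms are absent if $s=0$.
The three alternatives give, respectively,
\begin{align*}
\Phi(s,l+1)&\ge\Phi_0+5\Lambda,\\
\Phi(s-1,l+q+1)&\ge\Phi_0+2\Lambda,\\
\Phi(s-1,l)&\ge\Phi_0+M-5\Lambda-q(7\Lambda+\Gamma).
\end{align*}
Each contradicts maximality. Hence $\nu=0$.

Next, suppose that $s<\sigma p-2$. Then $l\ge2q\ge q+3$.
Choose a factor $y^\beta$ of $y^\alpha$ with $q<|\beta|\le q+3$.
By \eqref{eq:jac},
\[
c^2y^\alpha=\sum_jg_jD_jf+\theta,\qquad g_j\in\fa_{l-q+q_j},\quad\theta\in\m^M\fa_{l-q-3}.
\]
By \eqref{eq:psi}, we have $g_jD_j(f)\psi_s=D_j(g_j\psi_{s+1})-D_j(g_j)\psi_{s+1}$.
Both $g_j$ and $D_j(g_j)$ lie in $\fa_{l-q}$. Therefore
\[
\|\fa_l\psi_s\|-2\Lambda\le\max\bigl\{\|\fa_{l-q}\psi_{s+1}\|+\Lambda,\ \|\fa_{l-q-3}\psi_s\|-M\bigr\}.
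\]
So either $\Phi(s+1,l-q)\ge\Phi_0+\Lambda$, or
\[
\Phi(s,l-q-3)\ge\Phi_0+M-2\Lambda-(q+3)(7\Lambda+\Gamma).
\]
Again both are impossible.

Thus $(s,l)=(\sigma p-2,q)$, which gives the first assertion.
The second is the inequality $\Phi(\sigma p-2,0)\le\Phi_0$.
\end{claimproof}

Suppose now that condition (2) holds, and set $\xi_i=f^{(i)}F^i\epsilon$.
Then $0\step\xi_1\step\cdots\step\xi_n=0$.
Each $\xi_i$ is killed by $\m^{[p^i]}$, and also by $T$ (Lemma~\ref{lem:psi}).
We show by induction on $i\le n$ that
\begin{equation}\label{eq:ind}
\|\fa_q\xi_i\|\ge(N+1)p^i+28\Lambda,\qquad\|\xi_i\|\le\|\fa_q\xi_i\|+7\Lambda q.
\end{equation}
For $i=n$ this contradicts $\xi_n=0$.

For $i=1$, take $\sigma=1$ and $\psi_s=f^sF\epsilon/s!$, so that $\psi_{p-2}=\xi_1$.
We have $\nu(s_0,0)\le q\delta p$.
As $\delta$ is small, Lemma~\ref{lem:norm}(5) gives $\Phi_0\ge\Phi(s_0,0)\ge(N+2)p$ and $\|\psi_s\|\le Cp$.
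So Claim~\ref{cl:climb} applies, and it yields \eqref{eq:ind} because $p$ is large.

Assume \eqref{eq:ind} for some $i<n$, and set $\mu=\|\fa_q\xi_i\|$.
Take $\sigma=2$ and the sequence $\psi_s$ of Lemma~\ref{lem:psi} with $\xi=\xi_i$ and $\zeta=\Delta_iF\xi_i$.
Then $\psi_{2p-2}=-\xi_{i+1}$.
Every $\psi_s$ is a multiple of $F\xi_i$, so it is killed by $\m^{[p^{i+1}]}$ and satisfies
\begin{equation}\label{eq:upper}
\|\psi_s\|\le p(\mu+7\Lambda q+C).
\end{equation}
Choose $\alpha$ with $|\alpha|\ge q$ and $\|y^\alpha\xi_i\|=\mu$.
Then $\|F(y^\alpha\xi_i)\|\ge p\mu$.
We multiply $F(y^\alpha\xi_i)$ by $(y_1y_2y_3)^{p-1}$, one factor at a time.
If $D_j\psi=0$ and $0\le e\le p-2$, then
\[
D_j(y_j^{e+1}\psi)=(e+1)\,c\,y_j^e\psi.
\]
By Lemma~\ref{lem:norm}(2) and (4), each of the $3(p-1)$ multiplications therefore lowers $\|\cdot\|$ by at most $2\Lambda$.
The hypothesis of (4) holds throughout, since $p\mu-6\Lambda p\ge Np^{i+1}+2\Lambda$.
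Hence $\|\fa_{(2p-1)q}\psi_0\|\ge p\mu-6\Lambda p$.
As $\nu(0,(2p-1)q)=0$, we get
\[
\Phi_0\ge p\mu-14\Lambda p\ge(N+1)p^{i+1}+28\Lambda.
\]
With \eqref{eq:upper}, this gives $\|\psi_s\|\le\Phi_0+\Gamma p/2$.
Claim~\ref{cl:climb} now proves \eqref{eq:ind} for $i+1$.
\end{proof}

\begin{theorem}[Theorem~\ref{B}]\label{thm:opt}
For each $d\ge3$ and all sufficiently large $p$, every $d$-dimensional isolated hypersurface singularity with minimal log discrepancy at least $d-2$, over an algebraically closed field of characteristic $p$, is quasi-$F$-split.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of counterexamples as at the start of this section.
Let $f=f_\lambda$ be the member chosen in Notation~\ref{not:norm}.
In case (I), the ring $A/f$ is $F$-pure by Proposition~\ref{prop:I}.
In case (II), it is quasi-$F$-split by Propositions~\ref{prop:II} and~\ref{prop:crit}, because its singularity is isolated.
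Both conclusions contradict the choice of the sequence.
\end{proof}

\end{document}
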